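\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\newtheorem*{two}{Theorem \ref{t:two}}
\newtheorem*{three}{Theorem \ref{t:three}}
\newtheorem*{light}{Theorem \ref{t:light}}
\newtheorem*{surface}{Corollary \ref{c:surface}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Krasinkiewicz--Levin-type results]{Krasinkiewicz--Levin-type results with respect to Haar null sets}
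\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A continuous function on a compact metric space $K$ is a \emph{Bing map} if every component of every level set is hereditarily indecomposable. Krasinkiewicz and Levin proved that the generic $f\in C(K)$ is a Bing map. Balka, Darji and Elekes asked what becomes of this theorem when Baire category is replaced by prevalence.

We show that the theorem survives every random perturbation in dimension two, but not in dimension three. If $K$ is a compact surface and $\mu$ is an arbitrary Borel probability measure on $C(K)$, then for the generic $g\in C(K)$ the function $g+f$ is a Bing map for $\mu$ almost every $f$. If $K$ is a compact connected manifold of dimension at least three, then there is a measure $\mu$ such that for the generic $g$ and $\mu$ almost every $f$ almost every non-empty level set of $g+f$ contains a decomposable continuum.

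We deduce that on every compact surface the Bing maps form a set that is neither Haar null nor prevalent, which answers the question for surfaces. The same holds for the finer description of level sets on the sphere due to Buczolich and Darji. Whether the Bing maps are Haar null in higher dimensions remains open.

Finally, we prove that the prevalent map from a compact metric space $K$ to $\R^d$ is light if and only if $K$ is Suslinian.
\end{abstract}

\maketitle

\section{Introduction}

There are two standard ways of saying that most continuous functions have a property. One is Baire category: the property is \emph{generic} if it holds on a co-meager set. The other imitates the phrase `almost every', and goes back to Christensen \cite{C} and to Hunt, Sauer and Yorke \cite{HSY}.

\begin{definition}
A subset $\mathcal{A}$ of a separable Banach space is \emph{shy}, or \emph{Haar null}, if it lies in a Borel set all of whose translates are null for one and the same Borel probability measure. We call $\mathcal{A}$ \emph{prevalent} if its complement is shy, and \emph{Haar ambivalent} if neither $\mathcal{A}$ nor its complement is shy.
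\end{definition}

For a compact metric space $K$ we write $C(K,\R^d)$ for the Banach space of continuous maps $K\to\R^d$, and $C(K)=C(K,\R)$. Bruckner and Garg \cite{BG} determined the topology of the level sets of the generic $f\in C[0,1]$. Balka, Darji and Elekes \cite{BDE} showed that the functions with this level set structure form a Haar ambivalent set.

In higher dimensions level sets must contain non-degenerate continua, and one wants to know what these look like. A continuum is \emph{decomposable} if it is the union of two proper subcontinua, and \emph{hereditarily indecomposable} if it contains no decomposable continuum. A compact metric space is a \emph{Bing space} if all its components are hereditarily indecomposable. In particular, it contains no arc. A continuous map is a \emph{Bing map} if all its fibers are Bing spaces. The following theorem was found independently in \cite{Kr} and \cite{L}.

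\begin{theorem}[Krasinkiewicz, Levin]\label{t:KL}
For every compact metric space $K$ the generic $f\in C(K)$ is a Bing map.
\end{theorem}

More is known on the sphere $\mathbb{S}^2$, see \cite{BD}. We call a continuum \emph{figure-eight-like} if for every $\eps>0$ it has a continuous map into the figure eight whose fibers have diameter less than $\eps$. We do not require the map to be onto.

\begin{theorem}[Buczolich--Darji]\label{t:BD}
For the generic $f\in C(\mathbb{S}^2)$ every component of every level set is hereditarily indecomposable and figure-eight-like.
\end{theorem}

The next question combines Problems 7.2 and 7.4 of \cite{BDE}.

\begin{question}[Balka--Darji--Elekes]\label{q:main}
Do Theorems \ref{t:KL} and \ref{t:BD} have counterparts for prevalence?
\end{question}

To show that the Bing maps are not shy, one has to take an arbitrary random continuous function and add to it a deterministic drift which makes all level sets Bing spaces with positive probability. Our first main result says that in dimension two the generic drift does this with probability one.

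\begin{two}
Let $K$ be a compact subset of a two-dimensional polyhedron, and let $\mu$ be a Borel probability measure on $C(K)$. Then for the generic $g\in C(K)$ the function $g+f$ is a Bing map for $\mu$ almost every $f$.
\end{two}

This covers all compact surfaces and all planar continua. For instance, the level sets of additive Brownian motion contain Jordan curves by a theorem of Dalang and Mountford \cite{DM}, but after adding a generic drift almost surely no level set contains an arc. We obtain the following answer to Question \ref{q:main} for surfaces.

\begin{surface}
Let $K$ be a compact surface, possibly with boundary, and let $d\geq 1$. Then the Bing maps form a Haar ambivalent set in $C(K,\R^d)$. The functions described in Theorem \ref{t:BD} form a Haar ambivalent set in $C(\mathbb{S}^2)$.
\end{surface}

Theorem \ref{t:KL} holds in every dimension, and it implies Theorem \ref{t:two} in every dimension when $\mu$ is purely atomic. One may therefore expect the restriction on $K$ to be an artifact of the proof. Our second main result shows that it is not: in dimension three `every level set' turns into `almost no level set'.

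\begin{three}[for manifolds]
Let $K$ be a compact connected manifold of dimension at least three. Then there is a Borel probability measure $\mu$ on $C(K)$ with the following property. For the generic $g\in C(K)$, for $\mu$ almost every $f$, for Lebesgue almost every $y\in (g+f)(K)$ the level set $(g+f)^{-1}(y)$ contains a decomposable continuum.
\end{three}

Thus a compact polyhedron satisfies the conclusion of Theorem \ref{t:two} if and only if its dimension is at most two, see Corollary \ref{c:poly}. We stress that Theorem \ref{t:three} concerns the generic translate, while shyness concerns all translates. In dimension at least three we show that the Bing maps are not prevalent, but we do not decide whether they are shy.

Our last result holds for all compact metric spaces. A map is \emph{light} if its fibers are totally disconnected, and $K$ is \emph{Suslinian} if every family of pairwise disjoint non-degenerate subcontinua of $K$ is countable. By a classical theorem of Hurewicz the generic $f\in C(K,\R^d)$ is light whenever $\dim K\leq d$. For prevalence the value of $d$ is irrelevant.

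\begin{light}
Let $K$ be a compact metric space and let $d\geq 1$.
\begin{enumerate}[(1)]
\item The prevalent $f\in C(K,\R^d)$ is light if and only if $K$ is Suslinian. In this case the Bing maps are prevalent.
\item If $K$ contains uncountably many pairwise disjoint decomposable continua, then the Bing maps are not prevalent in $C(K,\R^d)$.
\end{enumerate}
\end{light}

Let us indicate where the dimension enters. In dimension two, one can force a level set to be nearly a Bing space by prescribing inequalities along a graph. The graphs belonging to different perturbations meet in finitely many points, and these can be moved to places where the inequalities do not conflict. In dimension three we construct a path along which the perturbed function has an approximate point of increase. The Hex Theorem combines two such paths into one with half the error, and a Cantor set of half-planes with a common edge leaves room to repeat this forever.

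As for related work, the Hausdorff and packing dimensions of the fibers of prevalent maps were studied in \cite{BDE2}. Theorem \ref{t:KL} has parametric versions, see \cite{V}. These concern the restrictions of one function to the disjoint fibers of a fixed map, whereas our difficulty is that the level sets belonging to different perturbations cross each other. A random continuum built from Brownian motions is indecomposable \cite{KS}, but not hereditarily so \cite{CC}.

\section{Preliminaries}

Let $K$ be a compact metric space. We write $\|\cdot\|$ for the supremum norm, $B(A,r)$ for the closed $r$-neighborhood of $A$, and $\{f=g\}$ for $\{x: f(x)=g(x)\}$, and similarly for inequalities. The subcontinua of $K$ form a compact space $\Cont(K)$ in the Hausdorff metric. By the Boundary Bumping Theorem \cite[Chapter~V]{N}, if a continuum $C$ meets a closed set $\Gamma$, then the closure of each component of $C\setminus\Gamma$ meets $\Gamma$. Also, every point of a non-degenerate continuum lies in arbitrarily small non-degenerate subcontinua.

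Shy sets form a $\sigma$-ideal \cite{C}. The following criterion is \cite[Lemma~4]{Z}.

\begin{lemma}\label{l:catch}
A subset of a separable Banach space which contains a translate of every compact set is not shy.
\end{lemma}

We use three classical facts. For the first see \cite{Du}, and for the second see \cite[1.7.15]{E}. The third follows by applying the Hex Theorem \cite{G} to a fine board.

\begin{lemma}\label{l:classical}
\begin{enumerate}[(1)]
\item If $L\subset K$ is non-empty and compact, then there is a linear extension operator $E\colon C(L)\to C(K)$ of norm one.
\item If $g_1\leq g_2$ are real functions on $K$, where $g_1$ is upper and $g_2$ is lower semicontinuous, then there is $g\in C(K)$ with $g_1\leq g\leq g_2$.
\item If the open sets $U,V$ cover the square $[0,1]^2$, then $U$ contains a path from the left side to the right side, or $V$ contains a path from the bottom to the top.
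\end{enumerate}
\end{lemma}

It is convenient to treat Theorems \ref{t:KL} and \ref{t:BD} together.

\begin{definition}
A \emph{defect} on $K$ is an upper semicontinuous function $\kappa\colon\Cont(K)\to[0,\infty)$ such that for every continuum $C$ and every homeomorphism $\Phi\colon K\to K$
$$\kappa(C)\leq\diam C \quad\textrm{and}\quad \kappa(\Phi(C))\leq\kappa(C)+2\max_{x\in K}\dist(x,\Phi(x)).$$
A set is \emph{$\eps$-good} if $\kappa(C)<\eps$ for every continuum $C$ contained in it. Let $\mathcal{G}_\kappa^\eps$ be the set of $f\in C(K)$ whose level sets are all $\eps$-good, and let $\mathcal{G}_\kappa=\bigcap_{\eps>0}\mathcal{G}_\kappa^\eps$.
\end{definition}

Our main example is the usual measure of crookedness, compare \cite{V}. Put $e(A,A')=\max_{x\in A}\dist(x,A')$ and
$$\kappa_1(C)=\max\big\{\min\{e(A,A'),e(A',A)\}: A,A'\in\Cont(C),\ A\cap A'\neq\emptyset\big\}.$$
Compactness of $\Cont(K)$ shows that $\kappa_1$ is upper semicontinuous, and the two inequalities are clear. We have $\kappa_1(C)=0$ if and only if any two intersecting subcontinua of $C$ are nested, that is, if and only if $C$ is hereditarily indecomposable. Hence $\mathcal{G}_{\kappa_1}$ is the set of Bing maps.

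Next let $\kappa_2(C)$ be the infimum of those $\eps$ for which $C$ has a continuous map into the figure eight with fibers of diameter less than $\eps$. Such a map extends to a neighborhood of $C$, and it still has this property on a smaller neighborhood. So $\kappa_2$ is upper semicontinuous, and it is a defect. Then $\kappa=\max\{\kappa_1,\kappa_2\}$ is also a defect, and on $\mathbb{S}^2$ the set $\mathcal{G}_\kappa$ consists of the functions described in Theorem \ref{t:BD}.

For a defect $\kappa$ the family
$$\mathcal{D}_\eps=\{C\in\Cont(K):\kappa(C)\geq\eps\}$$
is compact. Below, a minimum over the empty family is $\infty$.

\begin{lemma}\label{l:open}
Let $\kappa$ be a defect on $K$, let $\mu$ be a Borel probability measure on $C(K)$, and let $\eps>0$.
\begin{enumerate}[(1)]
\item Every $\eps$-good compact set has an $\eps$-good neighborhood.
\item The sets $\mathcal{G}_\kappa^\eps$ and $\mathcal{O}_\eps=\{g:\mu(\mathcal{G}_\kappa^\eps-g)>1-\eps\}$ are open, and
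$$\{g:\mu(\mathcal{G}_\kappa-g)=1\}=\bigcap_{n=1}^{\infty}\mathcal{O}_{1/n}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
If $F\neq\emptyset$ is compact and $\eps$-good, then $C\mapsto e(C,F)$ is positive and continuous on $\mathcal{D}_\eps$, so it is bounded away from zero. This gives (1). We have $f\in\mathcal{G}^\eps_\kappa$ if and only if $\min_{C\in\mathcal{D}_\eps}\diam f(C)>0$, which is an open condition. By Fatou's Lemma $g\mapsto\mu(\mathcal{G}^\eps_\kappa-g)$ is lower semicontinuous, so $\mathcal{O}_\eps$ is open. The last claim holds because the sets $\mathcal{G}_\kappa^{1/n}$ decrease to $\mathcal{G}_\kappa$.
\end{proof}

\section{Random perturbations in dimension two}

By a \emph{two-dimensional polyhedron} we mean the underlying space of a finite simplicial complex in some $\R^q$ in which every simplex is a face of a triangle. We use the Euclidean metric on it. Every compact surface is homeomorphic to such a polyhedron, and every compact polyhedron of dimension at most two embeds in one. This section is devoted to the following theorem.

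\begin{theorem}\label{t:two}
Let $K$ be a compact subset of a two-dimensional polyhedron, and let $\mu$ be a Borel probability measure on $C(K)$. Then for the generic $g\in C(K)$ the function $g+f$ is a Bing map for $\mu$ almost every $f$.
\end{theorem}

It will follow from a general transfer principle.

\begin{theorem}\label{t:transfer}
Let $K$ be a two-dimensional polyhedron, and let $\kappa$ be a defect on $K$ such that $\mathcal{G}_\kappa$ is dense in $C(K)$. Then for every Borel probability measure $\mu$ on $C(K)$ the generic $g\in C(K)$ satisfies $\mu(\mathcal{G}_\kappa-g)=1$.
\end{theorem}

We fix $K$, $\kappa$ and $\mu$ as in Theorem \ref{t:transfer} and prove three lemmas. The first one handles a segment of perturbations with a non-negative direction.

\begin{lemma}\label{l:pencil}
Let $v,\psi\in C(K)$ with $\psi\geq0$, and let $\eps>0$. Then
$$\{G\in C(K): \{G=v+t\psi\}\textrm{ is $\eps$-good for all } t\in[0,1]\}$$
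is open and dense.
\end{lemma}

\begin{proof}
We may assume that $v=0$. The set is open, since it is defined by the condition
$$\min_{C\in\mathcal{D}_\eps,\ t\in[0,1]}\ \max_{C}|G-t\psi|>0.$$
Let $G_0\in C(K)$ and $\delta>0$. As $\mathcal{G}_\kappa$ is dense, there is $b\in\mathcal{G}_\kappa$ with $\|b(\psi+\delta)-G_0\|<\delta$. Choose $N>0$ such that $\diam b(C)>4\pi/N$ for all $C\in\mathcal{D}_\eps$, and define
$$G=b(\psi+\delta)+2\delta\sin(Nb).$$
Then $\|G-G_0\|<3\delta$. For $t\in[0,1]$ we have
$$G-t\psi=(b-t)\psi+\delta b+2\delta\sin(Nb).$$
This is positive where $b\geq t$ and $\sin(Nb)=1$, and negative where $b\leq t$ and $\sin(Nb)=-1$. Let $C\subset\{G=t\psi\}$ be a continuum. Then neither of the intervals $b(C)\cap[t,\infty)$ and $b(C)\cap(-\infty,t]$ contains a full period of $s\mapsto\sin(Ns)$. Hence $\diam b(C)\leq4\pi/N$, so $\kappa(C)<\eps$.
\end{proof}

The second lemma rounds finitely many values of the perturbation to a grid. The rounding has to be continuous, so it fails on small intervals. The point is that at any given level it fails for at most one of the values.

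\begin{lemma}\label{l:round}
Let $x_1,\dots,x_m\in K$, let $\delta,\eps>0$, and let $\mathcal{K}_0\subset C(K)$ be compact with $\mu(\mathcal{K}_0)>1-\eps$. Then there are a compact set $\mathcal{K}\subset\mathcal{K}_0$ with $\mu(\mathcal{K})>1-\eps$, numbers $\theta_k\in\R$, and continuous non-decreasing functions $Q_k\colon\R\to\R$ with $|Q_k(s)-s|\leq\delta$ such that for all $f\in\mathcal{K}$ and $y\in\R$
$$Q_k(y-f(x_k))\in\theta_k+\delta\Z \quad\textrm{for all but at most one } k\in\{1,\dots,m\}.$$
\end{lemma}

\begin{proof}
For $\theta\in\R^m$ let
$$D_\theta(f)=\min_{k\neq l}\dist\big(f(x_k)+\theta_k-f(x_l)-\theta_l,\ \delta\Z\big).$$
For each $f$ this is positive for Lebesgue almost every $\theta$. By Fubini's Theorem we can fix $\theta$ such that $D_\theta>0$ holds $\mu$ almost everywhere. Choose $\gamma\in(0,\delta)$ so small that $\mathcal{K}=\{f\in\mathcal{K}_0:D_\theta(f)\geq\gamma\}$ has measure greater than $1-\eps$.

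Let $Q$ be the continuous function which for every $n\in\Z$ equals $n\delta$ on $[n\delta,(n+1)\delta-\gamma]$ and is affine on $[n\delta-\gamma,n\delta]$. Put $Q_k(s)=Q(s-\theta_k)+\theta_k$. If $f\in\mathcal{K}$ and $y\in\R$, then at most one of the numbers $y-f(x_k)-\theta_k$ lies in $\delta\Z+(-\gamma,0)$. Outside this set $Q$ takes values in $\delta\Z$.
\end{proof}

The third lemma is a general position statement.

\begin{lemma}\label{l:grid}
Fix a triangulation of $K$, and let $\rho>0$ and $n\geq1$. Then there are closed sets $\Gamma_1,\dots,\Gamma_n\subset K$ such that
\begin{enumerate}[(1)]
\item every connected subset of $K\setminus\Gamma_i$ has diameter less than $\rho$,
\item if $i\neq j$ then $\Gamma_i\cap\Gamma_j$ is finite and misses the edges of the triangulation,
\item no point lies in three of the sets $\Gamma_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $\Gamma_i$ will be the intersection of $K$ with finitely many hyperplanes perpendicular to the coordinate axes of $\R^q$, spaced so closely that (1) holds. We choose all these hyperplanes one at a time. Each new one is required to avoid the vertices, the points where earlier hyperplanes meet the edges, and the points of $K$ lying on two earlier hyperplanes.

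A hyperplane which avoids the vertices meets a triangle in the empty set or in a segment with endpoints on the edges. Two such segments without a common endpoint have at most one common point. So by induction the set to be avoided is always finite, and it excludes only finitely many positions of the new hyperplane. Properties (2) and (3) follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:transfer}]
Let $g_0\in C(K)$ and $\delta,\eps>0$. By Lemma \ref{l:open} and the Baire Category Theorem it is enough to find $g\in C(K)$ such that
\begin{equation}\label{eq:goal}
\|g-g_0\|\leq5\delta\quad\textrm{and}\quad\mu(\mathcal{G}^{3\eps}_\kappa-g)>1-\eps.
\end{equation}

\emph{Step 1: Rounding.} Choose a compact set $\mathcal{K}_0\subset C(K)$ with $\mu(\mathcal{K}_0)>1-\eps$. By equicontinuity there is a triangulation of $K$ into triangles of diameter less than $\eps$ such that $g_0$ and all $f\in\mathcal{K}_0$ oscillate by at most $\delta$ on each triangle. Let $x_1,\dots,x_m$ be its vertices. Let $\psi_k$ be the function which is affine on each triangle, equals $1$ at $x_k$, and vanishes at the other vertices. Take $\mathcal{K}$, $\theta_k$ and $Q_k$ from Lemma \ref{l:round}, and for $u\in C(K)$ define
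$$\widehat{u}=\sum_{k=1}^mQ_k(u(x_k))\,\psi_k.$$
Since the $Q_k$ are continuous and non-decreasing, we have the following.
\begin{enumerate}[(a)]
\item The map $u\mapsto\widehat{u}$ is continuous and order preserving.
\item If $u$ oscillates by at most $\delta$ on each triangle, then $\|\widehat{u}-u\|\leq2\delta$.
\item If $\widehat{u}<\widehat{w}$ at some point of a triangle $T$, then $u<w$ at some vertex of $T$.
\end{enumerate}
Put $M=\|g_0\|+5\delta+\max_{f\in\mathcal{K}}\|f\|$ and consider the compact set
$$\mathcal{H}=\{y-f: f\in\mathcal{K},\ |y|\leq M\}.$$
If $\|g-g_0\|\leq5\delta$ and $f\in\mathcal{K}$, then every non-empty level set of $g+f$ has the form $\{g=u\}$ with $u\in\mathcal{H}$. So for \eqref{eq:goal} it suffices to make all these sets $3\eps$-good.

\emph{Step 2: Solving the rounded problem.} By Lemma \ref{l:round}, for each $u\in\mathcal{H}$ we can write $\widehat{u}=v+t\delta\psi_k$, where $t\in[0,1]$ and $v=\sum_l(\theta_l+n_l\delta)\psi_l$ with $n_l\in\Z$. As $\mathcal{H}$ is bounded, only finitely many pairs $(v,k)$ occur. Hence Lemma \ref{l:pencil} gives $G\in C(K)$ such that $\|G-g_0\|<\delta$ and $\{G=\widehat{u}\}$ is $\eps$-good for all $u\in\mathcal{H}$.

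For $u\in\mathcal{H}$ and $\sigma>0$ let
$$F(u,\sigma)=\big\{\widehat{u-\sigma}-\sigma\leq G\leq\widehat{u+\sigma}+\sigma\big\}.$$
By (a) the compact sets $B(F(u,\sigma),\sigma)$ decrease to $\{G=\widehat u\}$ as $\sigma\to0$. By Lemma \ref{l:open} they are $\eps$-good for small $\sigma$. As $\mathcal{H}$ is compact, there are $u_1,\dots,u_n\in\mathcal{H}$ and $\sigma_1,\dots,\sigma_n\in(0,\eps)$ such that each $B(F(u_i,\sigma_i),\sigma_i)$ is $\eps$-good and, writing $u_i^\pm=u_i\pm\sigma_i$,
\begin{equation}\label{eq:tube}
\textrm{for every } u\in\mathcal{H} \textrm{ there is an } i \textrm{ with } u_i^-<u<u_i^+ \textrm{ on } K.
\end{equation}

\emph{Step 3: Passing to graphs.} Apply Lemma \ref{l:grid} with $\rho=\min_i\sigma_i$ and define the closed sets
$$A_i^+=\Gamma_i\cap\big\{G\geq\widehat{u_i^+}+\sigma_i\big\},\qquad A_i^-=\Gamma_i\cap\big\{G\leq\widehat{u_i^-}-\sigma_i\big\}.$$
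We claim that
\begin{equation}\label{eq:cert}
K\setminus(A_i^+\cup A_i^-)\textrm{ is $\eps$-good for each } i.
\end{equation}
Let $C$ be a continuum in this set. If $C$ misses $\Gamma_i$, then $\kappa(C)\leq\diam C<\rho<\eps$. Otherwise, by boundary bumping, every point of $C$ is within $\rho$ of $C\cap\Gamma_i$, which is a subset of $F(u_i,\sigma_i)$. Then $C\subset B(F(u_i,\sigma_i),\sigma_i)$, and again $\kappa(C)<\eps$.

\emph{Step 4: Moving the crossings.} By (a) we have $A_i^+\cap A_i^-=\emptyset$. Therefore Lemma \ref{l:grid} shows that $P=\bigcup_{i,j}(A_i^+\cap A_j^-)$ is finite. It also shows that each $p\in P$ lies in the interior of a triangle $T_p$ and belongs to $A_i^+\cap A_j^-$ for exactly one pair $(i,j)$. For this pair
$$\widehat{u_i^+}(p)<G(p)<\widehat{u_j^-}(p).$$
By (c) we have $u_i^+<u_j^-$ at a vertex of $T_p$, hence on a non-empty open subset of the interior of $T_p$. Choose a point $p'$ in this open set so that the points $p'$, $p\in P$, are distinct.

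Finitely many distinct interior points of a triangle can be moved to any prescribed distinct interior points by a homeomorphism fixing the boundary. So there is a homeomorphism $\Phi$ of $K$ which maps each triangle onto itself and satisfies $\Phi(p)=p'$ for all $p\in P$. Then for all $i,j$
\begin{equation}\label{eq:cross}
u_i^+<u_j^-\quad\textrm{on } \Phi(A_i^+)\cap\Phi(A_j^-).
\end{equation}

\emph{Step 5: The function $g$.} If $x=\Phi(p)$ with $p\in A_i^+$, then $x$ and $p$ lie in a common triangle, so (b) yields
$$u_i^+(x)\leq u_i^+(p)+\delta\leq\widehat{u_i^+}(p)+3\delta\leq G(p)+3\delta\leq g_0(x)+5\delta.$$
In the same way $u_j^-\geq g_0-5\delta$ on $\Phi(A_j^-)$. Define
\begin{align*}
g_1(x)&=\max\big(\{g_0(x)-5\delta\}\cup\{u_i^+(x):x\in\Phi(A_i^+)\}\big),\\
g_2(x)&=\min\big(\{g_0(x)+5\delta\}\cup\{u_j^-(x):x\in\Phi(A_j^-)\}\big).
\end{align*}
Then $g_1$ is upper and $g_2$ is lower semicontinuous. The estimates above and \eqref{eq:cross} give $g_1\leq g_2$. By Lemma \ref{l:classical} there is $g\in C(K)$ with $g_1\leq g\leq g_2$. Clearly $\|g-g_0\|\leq5\delta$.

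Let $u\in\mathcal{H}$ and take $i$ from \eqref{eq:tube}. Then $g>u$ on $\Phi(A_i^+)$ and $g<u$ on $\Phi(A_i^-)$. So for every continuum $C\subset\{g=u\}$ the continuum $\Phi^{-1}(C)$ misses $A_i^+\cup A_i^-$. Since $\Phi$ moves points by less than $\eps$, we obtain from \eqref{eq:cert} that
$$\kappa(C)\leq\kappa(\Phi^{-1}(C))+2\eps<3\eps.$$
This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:two}]
Let $K'\supset K$ be a two-dimensional polyhedron, and let $E\colon C(K)\to C(K')$ be a linear extension operator of norm one. By Theorem \ref{t:KL} we can apply Theorem \ref{t:transfer} to $K'$, the defect $\kappa_1$, and the measure $\mu\circ E^{-1}$. So for a dense set of $g\in C(K')$ the function $g+Ef$ is a Bing map for $\mu$ almost every $f$, and then so is its restriction $g|_K+f$. The restrictions $g|_K$ are dense in $C(K)$. Thus the functions with the required property form a dense set, which is $G_\delta$ by Lemma \ref{l:open}.
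\end{proof}

\section{Random perturbations in dimension three}

Let $\Lambda=\{0,1\}^{\mathbb{N}}$ be the Cantor space with the coin tossing measure $\nu$, and let $\lambda_0,\lambda_1$ be two additional isolated points.

\begin{definition}
The \emph{book} $X$ is obtained from $(\Lambda\cup\{\lambda_0,\lambda_1\})\times[0,1]\times[-1,1]$ by identifying $(\lambda,0,z)$ with $(\lambda',0,z)$ for all $\lambda,\lambda',z$. We denote its points by $(\lambda,r,z)$. The points with a given $\lambda$ form a \emph{page}, and $X_S$ is the union of the pages with $\lambda\in S$. The two points with $r=0$ and $z=\pm1$ are denoted by $o^\pm$.
\end{definition}

The book is a two-dimensional continuum, and it embeds in $\R^3$ as a union of rectangles with a common side. Each $X_S$ with $S\neq\emptyset$ is contractible. We now state our second main theorem in full.

\begin{theorem}\label{t:three}
Let $K$ be a continuum in which every non-empty open set contains a homeomorphic copy of the book. Then there is a compactly supported Borel probability measure $\mu$ on $C(K)$ with the following property. For the generic $g\in C(K)$, for $\mu$ almost every $f$, for Lebesgue almost every $y\in (g+f)(K)$ the level set $(g+f)^{-1}(y)$ contains a decomposable continuum.
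\end{theorem}

Besides compact connected manifolds of dimension at least three, this applies to the Hilbert cube and to Menger's universal two-dimensional continuum. The last example shows that the hypothesis of Theorem \ref{t:two} cannot be weakened to $\dim K\leq2$.

The main step takes place on a single book.

\begin{proposition}\label{p:book}
For every $\eta\in(0,1)$ there is a random function $\xi$, taking values in a compact subset of the unit ball of $C(X)$, such that for every $h\in C(X)$ with $\|h-3z\|\leq1$
$$\Pr\big(\{h=\xi\}\textrm{ is a Bing space}\big)\leq\eta.$$
\end{proposition}

Until the end of its proof we fix $h\in C(X)$ with $\|h-3z\|\leq1$. If $\phi$ is a function on a set $S$ of pages, then $r\phi$ denotes the function $(\lambda,r,z)\mapsto r\phi(\lambda)$ on $X_S$. The next notion describes a path along which $h-r\phi$ has an approximate point of increase.

\begin{definition}
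Let $S\subset\Lambda$ be finite and non-empty, let $\phi$ be a real function defined at least on $S$, and let $\rho>0$. We say that $S$ is \emph{$(\phi,\rho)$-passable} if for every $\eps>0$ there are a point $p\in X_S$, a path $\alpha$ from $o^-$ to $p$, and a path $\beta$ from $p$ to $o^+$, both in $X_S$, such that
$$h<r(\phi+\rho)+\eps\ \textrm{ on }\alpha\quad\textrm{and}\quad h>r(\phi-\rho)-\eps\ \textrm{ on }\beta.$$
\end{definition}

Every singleton $\{\lambda\}$ is $(0,1)$-passable. Indeed, take $p=(\lambda,1,0)$, and let $\alpha$ and $\beta$ run along the edges $z=-1$, $r=1$ and $z=1$ of the page. Note also that a $(\phi,\rho)$-passable set is $(\phi',\rho+\rho')$-passable whenever $|\phi-\phi'|\leq\rho'$.

\begin{lemma}\label{l:half}
Let $S$ and $S'$ be disjoint $(\phi,\rho)$-passable sets. Let $\chi=1$ on $S$ and $\chi=-1$ on $S'$. Then $S\cup S'$ is $(\phi+\rho\chi/2,\rho/2)$-passable or $(\phi-\rho\chi/2,\rho/2)$-passable.
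\end{lemma}

\begin{proof}
Fix $\eps>0$ and consider the following open subsets of $X_{S\cup S'}$:
\begin{align*}
U_\pm&=\{h<r(\phi\pm\rho\chi/2+\rho/2)+\eps\},\\
V_\pm&=\{h>r(\phi\pm\rho\chi/2-\rho/2)-\eps\}.
\end{align*}
We show that for one choice of the sign there is a path from $o^-$ to $o^+$ which runs first in $U_\pm$ and then in $V_\pm$. This suffices, because a sign that works for some $\eps$ works for all larger ones.

Let $\alpha,\beta$ be the paths for $S$ and let $\alpha',\beta'$ be the paths for $S'$. Then
$$\alpha\subset U_+,\qquad\beta\subset V_-,\qquad\alpha'\subset U_-,\qquad\beta'\subset V_+.$$
As $X_{S\cup S'}$ is simply connected, there is a continuous map of the square into it whose left, top, right and bottom sides trace $\alpha$, $\beta$, $\beta'$ and $\alpha'$, respectively. Since $\rho\chi+\rho\geq0$, the sets $U_+$ and $V_-$ cover $X_{S\cup S'}$. By Lemma \ref{l:classical}(3) there is a path in $U_+$ from $\alpha$ to $\beta'$, or a path in $V_-$ from $\alpha'$ to $\beta$.

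In the first case we follow $\alpha$, then the new path, and then $\beta'$. The resulting path runs first in $U_+$ and then in $V_+$. In the second case we follow $\alpha'$, then the new path, and then $\beta$. This path runs first in $U_-$ and then in $V_-$.
\end{proof}

\begin{lemma}\label{l:dec}
Let $\phi\in C(\Lambda)$, and set $\phi(\lambda_0)=\phi(\lambda_1)=0$. Assume that for every $\rho>0$ some finite subset of $\Lambda$ is $(\phi,\rho)$-passable. Then $\{h=r\phi\}$ contains a decomposable continuum.
\end{lemma}

\begin{proof}
Let $H=h-r\phi$, and for $i=0,1$ let $E_i$ be the edge $r=1$ of the page $\lambda_i$. Fix $\eps>0$. By assumption there are a point $p_\eps$ and paths $\alpha$ from $o^-$ to $p_\eps$ and $\beta$ from $p_\eps$ to $o^+$, both in $X_\Lambda$, with $H<\eps$ on $\alpha$ and $H>-\eps$ on $\beta$.

For $i=0,1$ map the square continuously into the contractible space $X_{\Lambda\cup\{\lambda_i\}}$ with the following boundary values. The left side goes to $p_\eps$, and the right side traces $E_i$. The bottom traces $\alpha$ backwards and then the edge $z=-1$ of the page $\lambda_i$. The top traces $\beta$ and then the edge $z=1$ of this page. Then $H<\eps$ on the bottom and $H>-\eps$ on the top.

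A path from the bottom to the top in $\{|H|>\eps\}$ would start where $H<-\eps$ and end where $H>\eps$, which is impossible. Apply Lemma \ref{l:classical}(3) to the cover by $\{|H|<2\eps\}$ and $\{|H|>\eps\}$. We obtain a path from $p_\eps$ to $E_i$ in $X_{\Lambda\cup\{\lambda_i\}}\cap\{|H|<2\eps\}$.

Along a suitable sequence $\eps\to0$ the points $p_\eps$ converge, and the two paths converge in $\Cont(X)$. The limits are intersecting continua $C_0,C_1\subset\{H=0\}$ such that $C_i$ meets $E_i$ and misses $E_{1-i}$. Neither contains the other, so $C_0\cup C_1$ is decomposable.
\end{proof}

In Lemma \ref{l:half} we have no control over the sign. The remedy is to keep a positive proportion of passable sets at every stage, so that a random choice of signs is right for many of them.

\begin{proof}[Proof of Proposition \ref{p:book}]
For $j\geq0$ put $m_j=2^j$, and define $\theta_0=1$ and $\theta_{j+1}=2^{-2m_j-2}\theta_j^2$. Choose $n_j$ so large that
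\begin{equation}\label{eq:nj}
4m_j^2\,2^{-n_j}\leq\eta\,2^{-j-1}\theta_{j+1}^2.
\end{equation}
A \emph{$j$-cylinder} is a subset of $\Lambda$ obtained by fixing the first $n_j$ coordinates. Let $\phi_j$ take the constant value $2^{-j-1}$ or $-2^{-j-1}$ on each $j$-cylinder. The signs are fair and independent over all $j$ and all $j$-cylinders. Let
$$\phi=\sum_{j=0}^\infty\phi_j,\qquad\phi(\lambda_0)=\phi(\lambda_1)=0,\qquad\xi=r\phi.$$
Then $\|\xi\|\leq1$, and $\xi$ ranges over a compact set, as it depends continuously on the signs. The construction does not involve $h$.

Let $\Sigma_j=\sum_{i<j}\phi_i$. Let $\mathcal{S}_j\subset\Lambda^{m_j}$ consist of the tuples whose entries are distinct and form a $(\Sigma_j,2^{-j})$-passable set. For a fixed $\eps$ the condition in the definition of passability persists when the pages are moved slightly, so $\mathcal{S}_j$ is Borel. It depends only on $\phi_0,\dots,\phi_{j-1}$, and $\mathcal{S}_0=\Lambda$.

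Fix $j$, write $m=m_j$, and condition on values of $\phi_0,\dots,\phi_{j-1}$ for which $\nu^m(\mathcal{S}_j)\geq\theta_j$. We claim that
\begin{equation}\label{eq:step}
\Pr\big(\nu^{2m}(\mathcal{S}_{j+1})<\theta_{j+1}\big)\leq\eta\,2^{-j-1}.
\end{equation}
Let $\mathcal{P}$ be the set of $T\in\mathcal{S}_j\times\mathcal{S}_j$ whose $2m$ entries lie in distinct $j$-cylinders. By \eqref{eq:nj},
$$\nu^{2m}(\mathcal{P})\geq\theta_j^2-4m^22^{-n_j}\geq\theta_j^2/2.$$
For $T\in\mathcal{P}$, Lemma \ref{l:half} provides signs on the entries of $T$ such that $T\in\mathcal{S}_{j+1}$ whenever $\phi_j$ has these signs. We make the choice Borel by taking the first alternative of the lemma whenever it holds. Let $W_T$ be the event that $\phi_j$ has the prescribed signs, and let
$$Y=\int_{\mathcal{P}}\mathbf{1}_{W_T}\,d\nu^{2m}(T)\leq\nu^{2m}(\mathcal{S}_{j+1}).$$
Since $\Pr(W_T)=2^{-2m}$, we have $\mathbb{E}Y\geq2\theta_{j+1}$. The events $W_T$ and $W_{T'}$ are independent unless an entry of $T$ and an entry of $T'$ share a $j$-cylinder. Hence $\Var Y\leq4m^22^{-n_j}$. Now Chebyshev's inequality and \eqref{eq:nj} give \eqref{eq:step}.

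Summing \eqref{eq:step} over $j$, we see that with probability at least $1-\eta$ all the sets $\mathcal{S}_j$ are non-empty. As $|\phi-\Sigma_j|\leq2^{-j}$, there is then a $(\phi,2^{1-j})$-passable set for every $j$. Lemma \ref{l:dec} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:three}]
Let $(g_n)_{n\geq1}$ be a dense sequence in $C(K)$ and let $s_n=100^{-n}$. Let $\xi_1,\xi_2,\dots$ be independent, where $\xi_n$ is given by Proposition \ref{p:book} for $\eta=2^{-n}$. We define by induction random functions $f_n$ with $\|f_n\|\leq s_n$, each ranging over a compact subset of $C(K)$.

Given $f_1,\dots,f_{n-1}$, let $H_n=g_n+f_1+\dots+f_{n-1}$. By equicontinuity there is a non-random $\delta_n>0$ such that $H_n$ always oscillates by at most $s_n/5$ on balls of radius $\delta_n$. Choose finitely many pairwise disjoint copies of the book in $K$ such that every ball of radius $\delta_n$ contains one of them. We regard $z$ and $\xi_n$ as functions on the union of these copies. Let $E_n$ be a linear extension operator of norm one from this union to $K$. Define
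$$f_n=-s_nE_n\xi_n,\qquad\mathcal{U}_n=\{g\in C(K):\|g-g_n-3s_nE_nz\|<s_n/5\}.$$
Let $\mu$ be the distribution of $f=\sum_nf_n$. It has compact support. Each of the open sets $\bigcup_{n\geq N}\mathcal{U}_n$ is dense, so for the generic $g$ the set $I=\{n:g\in\mathcal{U}_n\}$ is infinite. Fix such a $g$ and a level $y\in\R$.

For $n\in I$ let $W_n$ be the event that $y\in H_n(K)$ and $(g+f)^{-1}(y)$ is a Bing space. We claim that $\Pr(W_n)\leq2^{-n}$. Condition on all $\xi_k$ with $k\neq n$, and assume that $y\in H_n(K)$. Then $|H_n-y|\leq s_n/5$ on one of the books chosen at stage $n$. On this book the function
$$h=\frac{g+f-f_n-y}{s_n}=\frac{(g-g_n)+(H_n-y)+\sum_{k>n}f_k}{s_n}$$
does not depend on $\xi_n$, and it satisfies $\|h-3z\|\leq1/5+1/5+1/99<1$. The intersection of $(g+f)^{-1}(y)$ with the book is $\{h=\xi_n\}$. So the claim follows from Proposition \ref{p:book}.

For $n\in I$ we have $\|g+f-H_n\|<5s_n$, and $H_n(K)$ is an interval. Therefore, if $\min(g+f)<y<\max(g+f)$ and $(g+f)^{-1}(y)$ is a Bing space, then $W_n$ occurs for all large $n\in I$. This has probability zero.

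The pairs $(f,y)$ for which $(g+f)^{-1}(y)$ is a Bing space form a $G_\delta$ set, by the compactness of the families $\{C:\kappa_1(C)\geq1/k\}$. Hence Fubini's Theorem finishes the proof.
\end{proof}

\begin{corollary}\label{c:poly}
Let $K$ be a compact polyhedron, and let $\mathcal{B}\subset C(K)$ be the set of Bing maps.
\begin{enumerate}[(1)]
\item If $\dim K\leq2$, then for every Borel probability measure $\mu$ on $C(K)$ the generic $g$ satisfies $\mu(\mathcal{B}-g)=1$.
\item If $\dim K\geq3$, then for some Borel probability measure $\mu$ on $C(K)$ the generic $g$ satisfies $\mu(\mathcal{B}-g)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is contained in Theorem \ref{t:two}. For (2) let $L\subset K$ be a three-dimensional simplex. Take the measure given by Theorem \ref{t:three} on $C(L)$, and push it forward by a linear extension operator. The restriction map $C(K)\to C(L)$ is continuous and open, so preimages of co-meager sets are co-meager. Thus for the generic $g\in C(K)$ the function $(g+f)|_L$ is almost surely not a Bing map. (If it is constant, this is clear. Otherwise Theorem \ref{t:three} provides a level set with a decomposable continuum.)
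\end{proof}

\section{Prevalence of light maps and Bing maps}

In this section we prove the following theorem and complete the answer to Question~\ref{q:main} for surfaces.

\begin{theorem}\label{t:light}
Let $K$ be a compact metric space and let $d\geq 1$.
\begin{enumerate}[(1)]
\item The prevalent $f\in C(K,\R^d)$ is light if and only if $K$ is Suslinian. In this case the Bing maps are prevalent.
\item If $K$ contains uncountably many pairwise disjoint decomposable continua, then the Bing maps are not prevalent in $C(K,\R^d)$.
\end{enumerate}
\end{theorem}

A family of sets is \emph{linked} if any two of its members intersect. By the open coloring theorem \cite{F}, an open graph on a compact metric space either has a clique homeomorphic to the Cantor set or has countable chromatic number. (The theorem is usually stated for sets of reals, and one pulls the graph back by a continuous surjection from the Cantor set.) Disjointness is an open relation on $\Cont(K)$, and the closure of a linked family is linked. So we obtain the next lemma. For an earlier result of this kind see \cite{vD}.

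\begin{lemma}\label{l:oca}
A compact family $\mathcal{F}\subset\Cont(K)$ either contains a Cantor set of pairwise disjoint continua, or is a countable union of compact linked families.
\end{lemma}

\begin{lemma}\label{l:slices}
Let $\mathcal{C}\subset\Cont(K)$ be a Cantor set of pairwise disjoint continua. Then
$$\mathcal{A}=\{f\in C(K,\R^d): f^{-1}(y)\textrm{ contains a member of }\mathcal{C}\textrm{ for all } y\in[-1,1]^d\}$$
is not shy.
\end{lemma}

\begin{proof}
Let $\mathcal{K}\subset C(K,\R^d)$ be non-empty and compact. Choose a continuous map $P$ from $\mathcal{C}$ onto the compact set $\{f-y:f\in\mathcal{K},\ y\in[-1,1]^d\}$. The set $L=\bigcup\mathcal{C}$ is compact. The map $q\colon L\to\mathcal{C}$ defined by $x\in q(x)$ has a closed graph, so it is continuous. Put
$$g(x)=-P(q(x))(x)\quad\textrm{for } x\in L,$$
and extend $g$ continuously to $K$. If $f-y=P(C)$, then $g+f=y$ on $C$. Thus $\mathcal{K}+g\subset\mathcal{A}$, and Lemma \ref{l:catch} applies.
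\end{proof}

\begin{proof}[Proof of Theorem \ref{t:light}]
If $K$ is not Suslinian, then one of the compact families $\{C:\diam C\geq1/n\}$ has uncountably many pairwise disjoint members. It is therefore not a countable union of linked families. By Lemmas \ref{l:oca} and \ref{l:slices} the maps that are not light form a non-shy set. The same argument with the families $\{C:\kappa_1(C)\geq1/n\}$ proves (2).

Now let $K$ be Suslinian. By Lemma \ref{l:oca} there are compact linked families $\mathcal{L}_1,\mathcal{L}_2,\dots$ covering all non-degenerate subcontinua of $K$. Let $F,F'$ be disjoint closures of members of a fixed countable base of $K$, and let $k,l\geq1$. Let $\mathcal{A}(F,F',k,l)$ be the set of maps which are constant on $C\cup C'$ for some $C\in\mathcal{L}_k$ and $C'\in\mathcal{L}_l$ with $C\subset F$ and $C'\subset F'$. These sets are closed. By boundary bumping every map that is not light belongs to one of them. So it is enough to show that each of them is shy.

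Fix such a set $\mathcal{A}$, and choose $\psi\in C(K,\R^d)$ which vanishes on $F$ and is a non-zero constant on $F'$. Suppose that $f$ and $f+t\psi$ both lie in $\mathcal{A}$, as witnessed by $C,C'$ and $D,D'$. Pick $p\in C\cap D$ and $p'\in C'\cap D'$. Then $f(p)=f(p')$ and $f(p)=f(p')+t\psi(p')$, so $t=0$. Hence every line parallel to $\psi$ meets $\mathcal{A}$ in at most one point. Therefore Lebesgue measure on the segment $\{t\psi:t\in[0,1]\}$ witnesses that $\mathcal{A}$ is shy.

Finally, every light map is a Bing map.
\end{proof}

In particular, on a compact polyhedron the Bing maps are prevalent if and only if the dimension is at most one.

\begin{corollary}\label{c:surface}
Let $K$ be a compact surface, possibly with boundary, and let $d\geq 1$. Then the Bing maps form a Haar ambivalent set in $C(K,\R^d)$. The functions described in Theorem \ref{t:BD} form a Haar ambivalent set in $C(\mathbb{S}^2)$.
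\end{corollary}

\begin{proof}
A surface contains uncountably many pairwise disjoint circles, so neither set is prevalent by Theorem \ref{t:light}.

Let $\mu$ be any Borel probability measure on $C(K,\R^d)$. A map is a Bing map as soon as its first coordinate is. Apply Theorem \ref{t:two} to the distribution of the first coordinate under $\mu$. We obtain a translate of the set of Bing maps which has full $\mu$ measure, so this set is not shy. On the sphere use Theorem \ref{t:transfer} with $\kappa=\max\{\kappa_1,\kappa_2\}$ instead. Its hypothesis holds by Theorem \ref{t:BD}.
\end{proof}

The same proof shows that the Bing maps are Haar ambivalent on every planar continuum containing uncountably many pairwise disjoint decomposable continua, such as the Sierpi\'nski carpet.

\section{Open problems}

The main part of Question \ref{q:main} that remains is the following.

\begin{problem}
Let $n\geq3$. Is the set of Bing maps shy in $C([0,1]^n)$?
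\end{problem}

By Theorem \ref{t:three}, a negative answer would need drifts from a meager set, so it cannot come from a direct application of the Baire Category Theorem in $C([0,1]^n)$.

Lemma \ref{l:round} discards a set of perturbations of small measure, and we do not know whether this is necessary.

\begin{problem}
Does the set of Bing maps contain a translate of every compact subset of $C([0,1]^2)$?
\end{problem}

\begin{problem}
Let $d\geq2$. Does Theorem \ref{t:two} hold for maps from a compact $(d+1)$-dimensional manifold to $\R^d$?
\end{problem}

\begin{problem}
Characterize the continua $K$ for which the Bing maps are prevalent in $C(K)$.
\end{problem}

\end{document}
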